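\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bdr}{B_{\mathrm{dR}}^{+}}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\kbar}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title{Levels of density in the Galois theory of $B_{\mathrm{dR}}^{+}$}
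\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field whose residue field has a finite $p$-basis. We compute the invariants of $\bdr$ over an arbitrary algebraic extension $L/K$, sharpen Ohkubo's criterion for $L$ to be dense in them, and determine the levels at which density can stop. If the residue field is imperfect, it can stop at any level, even for deeply ramified $L$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a complete discrete valuation field of characteristic $(0,p)$ whose residue field $k_K$ satisfies $[k_K:k_K^p]=p^d<\infty$. Its period ring $\bdr$ is a complete regular local ring of dimension $d+1$, which contains $\kbar$ and has residue field $\cp$. Write $I$ for the maximal ideal, $B_k=\bdr/I^{k+1}$ and $J_k=I^k/I^{k+1}$. The closures of an algebraic extension $L/K$ in $B_k$ and in $\bdr$ are denoted by $\Lh_k$ and $\Lh_\infty$. The Ax--Sen--Tate theorem says that $\Lh_0=B_0^{G_L}$, and this leads to the question:

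\begin{center}
For which $k$ is $\Lh_k=B_k^{G_L}$, and does equality for one $k$ imply equality for another?
\end{center}

Suppose first that $d=0$. Colmez \cite{Col} proved that $\kbar$ is dense in $\bdr$, using higher differentials $\Omega^{(n)}$. Iovita and Zaharescu \cite{IZ} gave a criterion for general $L$ in terms of these. Equality fails at $k=1$ for the cyclotomic tower \cite[\S 8]{IZ}, and for every infinitely ramified $\zp$-extension by work of Berger \cite{Ber}. Ponsinet \cite{Pon} has used density to compute Bloch--Kato groups over perfectoid fields. Ohkubo extended the criterion to all $d$ (the terminology is recalled in \S\ref{pre}).

\begin{notheorem}[{\cite[Theorem 4.10]{Oh}}]
For $k\ge1$, each of the following conditions, imposed for all $1\le n\le k$, implies the other two: {\rm(i)} $\Lh_n=B_n^{G_L}$; {\rm(ii)} $J_n\cap\Lh_n=J_n^{G_L}$; {\rm(iii)} $V_p\Omega^{(n)}_L=J_n^{G_L}$ and $L/K$ is de Rham at level $n$.
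\end{notheorem}

Put $V_L=V_p\Omega^1_{\OO_L/\OO_K}$, and call $r(L)=\dim_{\Lh}V_L\in\{0,\dots,d+1\}$ the \emph{rank} of $L$. Ohkubo determines $J_n^{G_L}$ in the two extreme cases $r(L)=0$ (shallowly ramified) and $r(L)=d+1$ (deeply ramified). We determine it in general and settle how the conditions at different levels are related.

\begin{notheorem}
Let $L/K$ be algebraic and $k\ge1$.
\begin{enumerate}
\item[\rm(I)] We have $J_k^{G_L}=\Sym^k_{\Lh}V_L$, and $B_k^{G_L}\to B_{k-1}^{G_L}$ is surjective.
\item[\rm(II)] Each of {\rm(i)}, {\rm(ii)}, {\rm(iii)} for the single value $n=k$ implies all three for every $n\le k$. They hold if and only if $L/K$ is de Rham at levels $1,\dots,k$, with no condition on Tate modules, and if and only if $\Lh_k\to\Lh$ is surjective.
\item[\rm(III)] Call $\ell(L)=\sup\{n\mid \Lh_n=B_n^{G_L}\}$ the \emph{level} of $L$. For every $K$, the set of levels of the extensions of rank $r$ is
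\[
\{\infty\}\ \text{ if } r=0,\qquad \{0,\infty\}\ \text{ if } r=1,\qquad \{0,1,2,\dots,\infty\}\ \text{ if } 2\le r\le d+1.
\]
\end{enumerate}
\end{notheorem}

One would most like density in $B_1^{G_L}$ to imply density in $(\bdr)^{G_L}$. Part (III) shows that this is false over every $K$ with imperfect residue field. There, no finite level implies the next one, even for deeply ramified extensions.

The proof of (I) uses Tate's normalized traces \cite{Tate}, estimated through differentials as in \cite[\S5]{Oh}. It is close to He's computation of the Galois cohomology of valuation fields \cite{He}. It also uses Beilinson's description of $\bdr$ by the derived de Rham complex \cite{Bei}. The towers in (III) modify the equations $X^{p^m}+\pi X=x$ of \cite{Col} by a term involving a second variable.

\section*{Plan of the paper}
Known facts are collected in \S\ref{pre}, and (I) is proved in \S\ref{inv}. In \S\ref{one} we compare the levels in rank one. This is needed for the main theorem (II), which is proved in \S\ref{main}. In \S\ref{ex} we construct extensions of prescribed rank and level and prove (III).

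\section*{Notation}
We fix a uniformizer $\pi$ of $K$, a Cohen subfield $K_0$, and lifts $t_1,\dots,t_d\in K_0$ of a $p$-basis of $k_K$. On $\cp$ we normalize $v(p)=1$ and $|p|=1/p$. For $L\subset\kbar$ containing $K$, we write $\Lh$ for its completion, $G_L=\mathrm{Gal}(\kbar/L)$ and $\Omega_L=\Omega^1_{\OO_L/\OO_K}$. Lengths are normalized so that $\OO/a\OO$ has length $v(a)$. For finite $F'/F/K$, the length of $\Omega^1_{\OO_{F'}/\OO_F}$ is then the valuation of the different $\fD_{F'/F}$.

The Gauss norm is written $\|\cdot\|$. We use multi-indices $\beta$ with total degree $|\beta|$ and unit vectors $e_i$. The symbol $O(x)$ stands for an element of norm at most a constant times $|x|$.

\section{Preliminaries}\label{pre}
\subsection{Periods and differentials}
Let $\theta:A_k\to\OO_{\cp}$ be the universal $p$-adically complete $\OO_K$-thickening of order $\le k$, with kernel $I_+$ \cite{Fon}. Then $B_k=A_k[1/p]$ is a Banach algebra with unit ball $A_k$; we write $|\cdot|_k$ for its norm. The $\OO_{\cp}$-module $J_1^+=J_1\cap A_1$ is free of rank $d+1$, and $\operatorname{gr}A_k=\bigoplus_{j\le k}\Sym^jJ_1^+$ \cite[Corollary 1.3]{Oh}. By \cite[Theorem 2.4]{Oh} we can identify
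\[
\Omega_{\kbar}=J_1/J_1^+,\qquad dx=x-\tilde x,
\]
where $\tilde x\in A_1$ lifts $x\in\OO_{\kbar}$. This derivation is surjective, and $A_1$ is the completion of its kernel.

More generally, let $x\in L\cap A_{k-1}$ and let $\tilde x\in A_k$ lift $x$. Then $d^{(k)}x$ is the class of $x-\tilde x$ in $J_k/(J_k\cap A_k)$. These classes generate the $\OO_L$-module $\Omega_L^{(k)}$. One says that $L/K$ is \emph{de Rham at level $k$} if the image of $d^{(k)}$ contains the maximal divisible subgroup of $\Omega^{(k)}_L$. Put $N_k=J_k\cap\Lh_k$, which is an $\Lh$-subspace of $J_k^{G_L}$. We use the following results of \cite{Oh}.
\begin{enumerate}
\item[(F1)] The map $\OO_{\kbar}\otimes\Omega_L\to\Omega_{\kbar}$ is injective, and $p^c\Omega_L\cong(L/\OO_L)^{r(L)}$ for large $c$ (Lemma 2.3 and Theorem 3.8). Thus $V_L\subset J_1^{G_L}$.
\item[(F2)] If $L/K$ is de Rham at level $k$, then $\Lh_k\to\Lh_{k-1}$ is surjective (Corollary 4.9).
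\item[(F3)] For each $k\geq1$, we have $N_k=J_k^{G_L}$ if and only if $V_p\Omega_L^{(k)}=J_k^{G_L}$ and $L/K$ is de Rham at level $k$ (the proof of (ii)$\Leftrightarrow$(iii) in Theorem 4.10, which treats each level separately).
\end{enumerate}
Since $\cp^{G_L}=\Lh$, invariant vectors which are independent over $\Lh$ are independent over $\cp$.

\begin{lemma}\label{span}
A $\cp$-subspace $E\subset J_1$ contains $V_L$ if and only if $d\OO_L\subset (E+p^{-c}J_1^+)/J_1^+$ for some $c$.
\end{lemma}
\begin{proof}
For large $c$, the module $p^c\Omega_L$ is the image of $V_L$, which gives one implication. Conversely, the inclusion forces the vector space $V_L$ to have bounded image in $J_1/E$.
\end{proof}

\subsection{Kummer elements}
For $s\in\OO_K^\times$ with a compatible system of roots $\tilde s=(s^{1/p^n})_n$, put $w(s)=\log([\tilde s]/s)\in J_1^+$. The class of $w(s)/p^n$ is $-\dlog s^{1/p^n}$. Let $w_0$ be the element given by $s=1$ and primitive roots of unity, and let $w_i=w(t_i)$. Then $w_0,\dots,w_d$ is a basis of $J_1$. The group $G_K$ multiplies $w_0$ by the cyclotomic character $\chi$ and translates the other $w_i$ by elements of $\zp w_0$.

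The elements $w(1+\pi),w_1,\dots,w_d$ form another basis. Indeed, the $p$-th roots of $1+\pi,t_1,\dots,t_d$ generate a discrete valuation ring $\OO$ over $\OO_K$. Their logarithmic differentials are a basis of its module of differentials over $\OO/p$, and (F1) applies.

The derivations $\partial/\partial t_i$ of $K_0$ extend uniquely to $\kbar$ and preserve every $L$. They extend further to $G_K$-equivariant derivations $\partial_1,\dots,\partial_d$ of $\bdr$, which induce continuous maps $B_k\to B_{k-1}$ \cite[\S2]{Bri}. On $J_1$ they are $\cp$-linear forms with common kernel $\cp w_0$.

\begin{lemma}\label{diff}
Suppose that $w(s_1),\dots,w(s_e)$ are independent modulo $\cp V_L$. There is an integer $c$ with the following property. For every finite subextension $F$ of $L/K$ and every $n$, put $F_n=F(s_1^{1/p^n},\dots,s_e^{1/p^n})$. Then the $\dlog s_i^{1/p^n}$ generate a submodule of $\Omega^1_{\OO_{F_n}/\OO_F}$ of length at least $en-c$. In particular $v(\fD_{F_n/F})\ge en-c$.
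\end{lemma}
\begin{proof}
By Lemma \ref{span}, a relation $\sum a_i\dlog s_i^{1/p^n}=0$ puts $p^{-n}\sum a_iw(s_i)$ in a fixed bounded subset of $J_1/\cp V_L$. So $v(a_i)-n$ is bounded below, independently of $F$ and $n$.
\end{proof}

\section{The ring of invariants}\label{inv}
\begin{theorem}\label{str}
For every algebraic $L/K$ and $k\ge1$, we have $J_k^{G_L}=\Sym^k_{\Lh}V_L$, and $B_k^{G_L}\to B_{k-1}^{G_L}$ is surjective. Hence $(\bdr)^{G_L}$ is a complete regular local ring of dimension $r(L)$ with graded ring $\Sym_{\Lh}V_L$.
\end{theorem}

\subsection{The graded pieces}
\begin{lemma}\label{kummer}
Let $L_n=L(s^{1/p^n})$ and $L'=\bigcup L_n$. Assume that every $L_n/L$ is Galois and that $w=w(s)\notin\cp V_L$. Then $L'/L$ is infinite and $\cp V_{L'}=\cp V_L\oplus\cp w$. Moreover, for $\gamma\in\mathrm{Gal}(L'/L)$ and $a\in\widehat{L'}$:
\begin{enumerate}
\item[\rm(i)] if $(\gamma-1)^Na=0$ for some $N$, then $\gamma a=a$;
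\item[\rm(ii)] if $\gamma a=\eta a$, where $\eta\in\mathbb{Q}_p$ is not a root of unity, then $a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{diff}. Since $s^{1/p^n}$ is a root of $X^{p^n}-s$, we have $v(\fD_{F_n/F})\le n$. So $p^c$ kills the quotient of $\Omega^1_{\OO_{F_n}/\OO_F}$ by $\dlog s^{1/p^n}$. Lemma \ref{span} gives $V_{L'}\subset\cp V_L+\cp w$, and clearly $V_{L'}$ contains $V_L$ and $w$.

We also get $v(\fD_{F_n/F_m})\ge n-m-c$, so $\Tr_{L_n/L_m}\OO_{L_n}\subset p^{n-m-c}\OO_{L_m}$. Taking the trace of $1$ shows that $L'/L$ is infinite. As $[L_n:L_m]\le p^{n-m}$, the normalized traces $L'\to L_m$ are bounded uniformly in $m$. They extend to equivariant projections $R_m:\widehat{L'}\to\widehat{L_m}$ with $R_ma\to a$. Both (i) and (ii) hold for $R_ma$, because $\gamma$ has finite order on $\widehat{L_m}$, and so they hold for $a$.
\end{proof}

\begin{lemma}\label{cyc}
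For any $L$, the field $L'=L(\mu_{p^\infty})$ satisfies $\cp V_{L'}=\cp V_L+\cp w_0$.
\end{lemma}
\begin{proof}
Since $\partial_iV_L\subset\Lh$, the right side is an intersection of kernels of forms $\partial=\sum a_i\partial_i$ with $a_i\in\Lh$. We must show that such a form kills $V_{L'}$. We have $\partial x=\partial\tilde x+\partial(x-\tilde x)$, and $\partial$ is bounded on $A_1$. So by Lemma \ref{span}, for any algebraic $E/K$, the derivation $\partial$ is bounded on $\OO_E$ if and only if it kills $V_E$.

Thus $\partial$ extends to a continuous derivation of $\Lh$. After scaling, assume $|\partial x|\le|p^2x|$. Then $\phi(x)=\sum_n\partial^n(x)z^n/n!$ is an isometric ring homomorphism from $\Lh$ to the Tate algebra $\Lh\langle z\rangle$. Let $\zeta\in\mu_{p^\infty}$. The coefficients of its minimal polynomial over $\Lh$ are algebraic over $\mathbb{Q}$, so $\phi$ fixes them. Hence $\phi$ extends to $\Lh(\zeta)\to\Lh(\zeta)\langle z\rangle$ with $\phi(\zeta)=\zeta$. The absolute value $\|\phi(\cdot)\|$ extends that of $\Lh$, so it equals $|\cdot|$. The coefficient of $z$ now gives $|\partial x|\le|x|$ on $L(\zeta)$, for every $\zeta$.
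\end{proof}

\begin{proof}[Proof that $J_k^{G_L}=\Sym^k V_L$]
First let $\mu_{p^\infty}\subset L$, so that $w_0\in V_L$. We use descending induction on $r(L)$, the case $r(L)=d+1$ being clear. Otherwise choose $w=w_i\notin\cp V_L$ and put $L'=L(t_i^{1/p^\infty})$. A topological generator $\gamma$ of $\mathrm{Gal}(L'/L)$ sends $w$ to $w+cw_0$ with $c\ne0$. By Lemma \ref{kummer} and induction, an element of $J_k^{G_L}$ is $a(w)$ for a unique polynomial $a(X)$ over $\widehat{L'}\otimes_{\Lh}\Sym V_L$. Invariance says that $(\gamma a)(X)=a(X-cw_0)$. Hence $(\gamma-1)^{k+1}a=0$, and Lemma \ref{kummer}(i) gives $\gamma a=a$. So $a$ has coefficients in $\Sym V_L$. It is also invariant under a nonzero translation, so it is constant.

For general $L$, the first case and Lemma \ref{cyc} give $J_k^{G_L}\subset\Sym^k(\widehat{L'}V_L+\widehat{L'}w_0)$, where now $L'=L(\mu_{p^\infty})$. If $w_0\in\cp V_L$, we conclude by taking invariants. Otherwise write an invariant as $\sum a_jw_0^j$ with $a_j\in\widehat{L'}\otimes\Sym^{k-j}V_L$. Then $G_L$ acts on $a_j$ through $\chi^{-j}$, and Lemma \ref{kummer}(ii) gives $a_j=0$ for $j>0$.
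\end{proof}

\subsection{Lifting invariants}
\begin{proof}[End of the proof of Theorem \ref{str}]
Let $\mathcal D_k(L)$ be the derived $p$-completion of the derived de Rham complex of $\OO_L/\OO_K$ modulo $\mathrm{Fil}^{k+1}$ \cite[VIII.2.1]{Ill}. The ring $\OO_L$ is a filtered union of finite, generically \'etale complete intersections, so its cotangent complex is $\Omega_L$. Hence $\operatorname{gr}^j\mathcal D_k(L)$ is the completion of $(\mathrm L\Lambda^j\Omega_L)[-j]$ for $j\le k$.

Multiplication by $p^c$ on a module induces $p^{cj}$ on $\mathrm L\Lambda^j$. So, up to maps which become invertible after completing and inverting $p$, we may replace $\Omega_L$ by $p^c\Omega_L\cong(L/\OO_L)^{r(L)}$. The boundary map $L/\OO_L\to\OO_L[1]$ is an isomorphism modulo $p$ in the derived sense. Also $\mathrm L\Lambda^j(M[1])=\Gamma^j(M)[j]$ for free $M$ \cite[I.4.3.2]{Ill}. Therefore $\mathcal D_k(L)[1/p]$ lies in degree zero and has graded ring $\bigoplus_{j\le k}\Sym^jV_L$.

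For $L=\kbar$ we can take $c=0$. So $\mathcal D_k(\kbar)$ is a $p$-adically complete thickening of $\OO_{\cp}$ of order $\le k$, and it receives a $G_K$-equivariant map from $A_k$. For $k=1$ this is an isomorphism, as $\mathcal D_1(\kbar)$ is the completion of $\ker(d:\OO_{\kbar}\to\Omega_{\kbar})$. Comparing graded rings gives $B_k\cong\mathcal D_k(\kbar)[1/p]$, as in \cite[\S1]{Bei}. Functoriality now gives a filtered map $\mathcal D_k(L)[1/p]\to B_k^{G_L}$. On graded pieces it is the isomorphism $\Sym^jV_L\to J_j^{G_L}$. So it is bijective, and the surjectivity follows.
\end{proof}

\section{Extensions of rank one}\label{one}
\begin{theorem}\label{rankone}
Let $r(L)=1$ and $k\ge1$. Then $N_k\neq0$ if and only if $N_1\ne0$.
\end{theorem}

Throughout this section $\xi$ is a generator of $T_p\Omega_L$. By Theorem \ref{str}, $N_k\ne0$ means that $\xi^k\in\Lh_k$.

\subsection{The case $d=0$}
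Here $\xi$ generates $J_1^+$, by (F1). Fix $m\ge1$. Choose a finite subextension $F_1$ of $L/K$, with $\OO_{F_1}=\OO_K[x_1]$, such that the class of $\xi/p^m$ is $-u\,dx_1$ for some $u\in\OO_{F_1}$. Then $p^mu\in\fD_{F_1/K}$. So there is $f_1\in\OO_K[X]$ with $f_1(x_1)=0$ and $f_1'(x_1)=p^mu$. Every lift $\tilde x_1\in A_1$ satisfies $f_1(\tilde x_1)\equiv\xi \bmod p^mJ_1^+$.

Let $F$ be a finite extension of $F_1$ in $L$. \emph{All implied constants below are independent of $F$.} Write $\OO_F=\OO_K[x]=\OO_K[X]/(P)$ and choose a lift $\tilde x\in A_k$. For $a\in F$, let $g_a\in K[X]$ be the polynomial of degree $<\deg P$ with $g_a(x)=a$. Then $|a|\le\|g_a\|\le|a/\pi|$. Put $f=f_1\circ g_{x_1}$, and let $\xi_F$ be the image of $f(\tilde x)$ in $J_1$. We have
\[
\xi_F\equiv\xi \bmod p^mJ_1^+,\qquad \|f'\|\le\|g_{x_1}'\|\le |f'(x)|/|\pi p^mu|.
\]
Since $\xi_F$ generates $J_1^+$, the polynomial $f/P$ is a unit modulo $P$. So every element of $K[X]/(P^{k+1})$ is uniquely $\sum_{j=0}^k[b_j]_j$, and every element of $K[X]/(P^k)$ is uniquely $\sum_{j=1}^k\langle b_j\rangle_j$, where $b_j\in F$ and
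\[
[a]_j=g_af^j/j!,\qquad \langle a\rangle_j=g_{f'(x)a}f^{j-1}/(j-1)!.
\]
Put $\langle a\rangle_0=\langle a\rangle_{k+1}=0$. Evaluation at $\tilde x$ embeds $K[X]/(P^{k+1})$ in $B_k$. The induced norm is equivalent to $\max|b_j|$, uniformly in $F$, as one sees on graded pieces. Differentiation maps $K[X]/(P^{k+1})$ onto $K[X]/(P^k)$, and its kernel is the subfield $F\subset B_k$.

Put $Da=g_a'(x)/f'(x)$. Expanding $g_af'$ in powers of $f$, and using the bound on $\|f'\|$, gives
\begin{equation}\label{der}
[a]_j'=\langle a\rangle_j+\langle Da\rangle_{j+1}+\sum_{i>j}\langle O(a)\rangle_i .
\end{equation}
In $B_1$ we have $g_a(\tilde x)=a+(Da)\xi_F$, so
\begin{equation}\label{quasi}
|a+(Da)\xi_F|_1\le|a/\pi|.
\end{equation}
For $a\in\kbar\setminus F$, choose any $Da\in\cp$ satisfying \eqref{quasi}. This inequality determines $Da$ up to $O(a)$. Hence on $\kbar$ we have
\begin{equation}\label{leib}
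D(a+b)=Da+Db+O(a)+O(b),\qquad D(ab)=aDb+bDa+O(ab).
\end{equation}

\begin{proof}[Proof that $N_k\ne0$ implies $N_1\neq0$]
Choose $z\in L$ with $|z-\xi^k/k!|_k\le|\varepsilon|$, where $\varepsilon\in K^\times$ is small. Take $F\ni z$ and write $z=\sum[b_j]_j$. Then $b_j=O(\varepsilon)$ for $j<k$, and $b_k\xi_F^k=\xi^k+O(\varepsilon)$. Since $z'=0$, formula \eqref{der} gives $b_k+Db_{k-1}=O(\varepsilon)$. By \eqref{quasi}, $b_{k-1}=b_k\xi_F+O(\varepsilon)$ in $B_1$. For small $\varepsilon$ we get $|b_k-1|\le p^{-m}$ and $|b_{k-1}-\xi|_1\le p^{-m}$. As $m$ was arbitrary, $\xi\in\Lh_1$.
\end{proof}

\begin{proof}[Proof that $N_k=0$ implies $N_1=0$]
By the Hahn--Banach theorem there is a continuous $K$-linear form $\varphi$ on $B_k$ with $\varphi(L)=0$ and $\varphi(\xi^k/k!)=1$. Take $m$ so large that $|\varphi|<1$ on $p^m\OO_{\cp}\xi^k/k!$. The form $\lambda(a)=\varphi(a\xi_F^k/k!)$ on $F$ then satisfies
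\begin{equation}\label{lam}
\lambda(a)=O(a),\qquad |\lambda(a)|=1\ \text{ if }|a-1|\le p^{-m}.
\end{equation}
Since $\varphi$ kills $F$, we have $\varphi(h(\tilde x))=\Phi(h')$ for a linear form $\Phi$ on $K[X]/(P^k)$. By \eqref{der}, $\Phi\langle a\rangle_k=\lambda(a)$. Define $a_j\in F$ by $\Phi\langle a\rangle_{k-j}=\lambda(a_ja)$, so that $a_0=1$ and $a_k=0$. Let $M_j$ be an element of largest absolute value among $a_0,\dots,a_j$. Applying $\Phi$ to $[a]'_{k-j-1}$ gives
\begin{equation}\label{chain}
\lambda(a_{j+1}a+a_jDa)=O(M_ja)\qquad(0\le j<k,\ a\in F).
\end{equation}
Subtract this from the case $j=0$ applied to $a_ja$. We find $\lambda((Da_j+a_1a_j-a_{j+1})a)=O(M_ja)$ for all $a$. Since $|\lambda(1)|=1$, it follows that
\begin{equation}\label{ric}
Da_j=a_{j+1}-a_1a_j+O(M_j).
\end{equation}

We claim that $a_1=O(1)$. Suppose $|a_1|>1$, and let $y\in\kbar$ be a root of least absolute value of $Q(Y)=\sum_{j<k}a_jY^j/j!$. Then $|a_jy^j|\le1$ for all $j$. So $|y|\le|a_1|^{-1}<1$ and $|M_jy^j|\le1$. Put $z=\sum_{j<k}a_jy^{j+1}/(j+1)!$, a sum of terms which are $O(y)$. By \eqref{leib} and \eqref{ric},
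\[
Dz=Q(y)Dy+(Q(y)-1)-a_1z+O(y)=-1-a_1z+O(y).
\]
The same holds for each of the fewer than $k$ conjugates of $y$ over $F$. Averaging gives $\bar z\in F$ with $\bar z=O(y)$ and $D\bar z+a_1\bar z=-1+O(y)$. Now \eqref{chain}, with $j=0$ and $a=\bar z$, gives $\lambda(1)=O(y)$. So $|y|$ is bounded below, which proves the claim.

By the claim and \eqref{chain}, $\lambda(Da)=O(a)$, uniformly in $F$. Suppose $\xi\in\Lh_1$. Choose $a\in L$ with $|a+\xi|_1\le|\varepsilon|$, and take $F\ni a$. Then $a=O(\varepsilon)$, and $(Da)\xi_F=\xi+O(\varepsilon)$ by \eqref{quasi}. For small $\varepsilon$, \eqref{lam} gives $|\lambda(Da)|=1$. This contradicts $\lambda(Da)=O(\varepsilon)$.
\end{proof}

\subsection{Reduction to $d=0$}
Choose $s_i\in\{t_i,(1+\pi)t_i\}$ such that $\xi,w(s_1),\dots,w(s_d)$ is a basis of $J_1$. This is possible: if $\xi=\sum_{i\ge1}c_iw_i$, change one $t_j$ with $c_j\ne0$; otherwise change none. Put $K_n=K(s_1^{1/p^n},\dots,s_d^{1/p^n})$ and $L_n=LK_n$. The completion $K'$ of $\bigcup K_n$ is discretely valued with perfect residue field. Let $A_k'$ and $B_k'$ be its period rings.

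The universal property gives a continuous $G_{K'}$-equivariant $\kbar$-algebra map $\psi:B_k\to B'_k$. On $J_1$ it kills the $w(s_i)$ but not $w_0$, so $\psi(\xi)\ne0$. By Theorem \ref{str}, $LK'/K'$ has rank one. The closure of $LK'$ in $B_k'$ is that of $\bigcup L_n$. So the following lemma, applied at levels $1$ and $k$, completes the proof of Theorem \ref{rankone}.

\begin{lemma}
We have $\xi^k\in\Lh_k$ if and only if $\psi(\xi)^k$ lies in the closure of $\bigcup L_n$ in $B'_k$.
\end{lemma}
\begin{proof}
One direction is the continuity of $\psi$. For the other, put $R=B_k^{G_L}$. By Theorem \ref{str}, the map $R\otimes_LL_n\to B'_k$ is injective on graded pieces. Give $R\otimes_LL_n$ the induced norm. The normalized trace $\tau:\bigcup L_n\to L$ induces $R$-linear projections $R\otimes_LL_n\to R$, which send $L_n$ to $L$. It suffices to bound them uniformly in $n$.

By Lemma \ref{diff}, $\Tr_{L_n/L}\OO_{L_n}\subset p^{dn-c}\OO_L$. In particular $[L_n:L]\ge p^{dn-c}$. Viewing $L_n$ as a factor of the \'etale algebra $L\otimes_KK_n$, we get
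\[
y=p^{-dn}\sum_{\alpha}\Tr_{L_n/L}(ys^{-\alpha})\,s^\alpha\qquad(y\in L_n),
\]
where $\alpha$ runs over $p^{-n}\mathbb{Z}^d\cap[0,1)^d$. Hence $\OO_{\widehat{L_n}}\subset p^{-c}\sum_\alpha\OO_{\Lh}s^\alpha$. The $s^\alpha$ lie in $A_k'$. By the open mapping theorem, $\OO_{\Lh}\xi^j$ lifts to a bounded subset of $R$. Induction along the filtration then shows that the unit ball of $R\otimes_LL_n$ lies in $p^{-c'}\sum_\alpha(R\cap A_k)s^\alpha$, with $c'$ independent of $n$.

It remains to see that $\tau(s^\alpha)=0$ for all but finitely many $\alpha\in\mathbb{Z}[1/p]^d\cap[0,1)^d$. The compatible systems of roots of $s_1,\dots,s_d$ form a copy of $\zp^d$, on which $G_L$ acts through a closed subgroup of the affine group. The orbit of our system is a compact $p$-adic submanifold. It has $[L_n:L]\ge p^{dn-c}$ points modulo $p^n$, so it has dimension $d$. It is therefore a union of cosets of some $p^m\zp^d$. The average of the conjugates of $s^\alpha$ then vanishes unless $p^m\alpha\in\mathbb{Z}^d$.
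\end{proof}

\section{Main theorem}\label{main}
\begin{theorem}[Main theorem]\label{thm:main}
Let $L/K$ be algebraic of rank $r$, and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Lh_k=B_k^{G_L}$.
\item[\rm(ii)] $J_k\cap\Lh_k=J_k^{G_L}$, that is, $\dim_{\Lh}(J_k\cap\Lh_k)=\binom{r+k-1}{k}$.
\item[\rm(iii)] $V_p\Omega_L^{(k)}=J_k^{G_L}$ and $L/K$ is de Rham at level $k$.
\item[\rm(iv)] $L/K$ is de Rham at levels $1,\dots,k$.
\item[\rm(v)] $\theta:\Lh_k\to\Lh$ is surjective.
\end{enumerate}
If they hold for $k$, they hold for all smaller positive integers. They hold for all $k$ if and only if $\Lh_\infty=(\bdr)^{G_L}$.
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, (ii)$\Leftrightarrow$(iii) is (F3), and (iv)$\Rightarrow$(v) follows from (F2).

(ii)$\Rightarrow$(iv). By (F3) it suffices to show that $N_n=J_n^{G_L}$ for $1\le n\le k$. Suppose some $\partial_i$ is nonzero on $V_L$. For $n\ge2$ it maps $\Sym^nV_L$ onto $\Sym^{n-1}V_L$. It also maps $N_n$ into $N_{n-1}$, since it is continuous and preserves $L$. We conclude by Theorem \ref{str} and descending induction. If all $\partial_i$ vanish on $V_L$, then $V_L\subset\cp w_0$ and $r\le1$. For $r=0$ there is nothing to prove, and for $r=1$ we apply Theorem \ref{rankone}.

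(v)$\Rightarrow$(i). Let $S$ be the image of $\Lh_k$ in $B_1$. By (v), $N=S\cap J_1$ is an $\Lh$-subspace of $J_1^{G_L}=V_L$. By the open mapping theorem there is $c\ge0$ such that each $x\in\OO_L$ has a lift $y\in S\cap p^{-c}A_1$. Then
\[
x-\tilde x=(x-y)+(y-\tilde x)\in N+p^{-c}J_1^+.
\]
Lemma \ref{span} gives $V_L\subset\cp N$, so $N=V_L$. Thus the ring $\Lh_k$ contains lifts of all elements of $\Lh$ and of $V_L$. These generate $\operatorname{gr}B_k^{G_L}$ by Theorem \ref{str}, so $\Lh_k=B_k^{G_L}$.

Condition (iv) visibly passes to smaller $k$. The last assertion holds because $(\bdr)^{G_L}$ is the topological inverse limit of the $B_k^{G_L}$, with surjective transition maps.
\end{proof}

\begin{corollary}\label{comp}
If $V_L$ is spanned by the spaces $V_E$ of subextensions $E\subset L$ of level $\ge k$, then $\ell(L)\ge k$.
\end{corollary}
\begin{proof}
By Theorem \ref{str}, $\Lh_k$ contains lifts of a basis of $V_L$. Their monomials of degree $k$ span $J_k^{G_L}$.
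\end{proof}

\begin{example}
In \cite[Example 5.15]{Oh}, Ohkubo iterates $X^{p^m}+\pi X$, where $v(p^m)>v(\pi)$, over the points $0,t_1,\dots,t_d$. He shows that the resulting deeply ramified extension is de Rham at level $1$. His proof gives $d+1$ subextensions of rank one, each de Rham at level $1$, whose spaces $V$ span $J_1$. By Theorem \ref{rankone} and Corollary \ref{comp}, this extension is dense in its $\bdr$-invariants.
\end{example}

\section{Extensions of prescribed level}\label{ex}
\begin{theorem}\label{levels}
The set of levels of the algebraic extensions of $K$ of rank $r$ is $\{\infty\}$ for $r=0$, is $\{0,\infty\}$ for $r=1$, and is $\{0,1,2,\dots,\infty\}$ for $2\le r\le d+1$.
\end{theorem}

The restrictions for $r\le1$ follow from Theorems \ref{rankone} and \ref{thm:main}. It remains to construct the fields. Fix $1\le r\le d+1$.

\subsection{Towers of tori}
Let $\cA_n$ be the $p$-adic completion of $\OO_K[X_{n,1}^{\pm1},\dots,X_{n,r}^{\pm1}]$. By a \emph{tower} we mean a sequence of maps $\cA_n\to\cA_{n+1}$ given by
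\begin{equation}\label{step}
X_{n,i}=X_{n+1,i}^{q_{n,i}}\exp(h_{n,i}),\qquad q_{n,i}\in\{p^2,p^3,\dots\},\quad h_{n,i}\in p^2\cA_{n+1},
\end{equation}
subject to one condition. The matrix expressing the $\dlog X_{n,i}$ in terms of the $\dlog X_{n+1,j}$ must lie in $b_n\mathrm{GL}_r(\cA_{n+1})$ for some power $b_n$ of $p$. Necessarily $p^2\mid b_n$. The maps are finite free, and \'etale after inverting $p$. Put
\[
\rho_n=b_0\cdots b_{n-1},\quad T_i=X_{0,i},\quad (s_1,\dots,s_r)=(1+\pi,t_1,\dots,t_{r-1}),\quad\fa=(T_1-s_1,\dots,T_r-s_r).
\]

The finite free $\OO_K$-algebra $\cA_n/\fa$ is local with maximal ideal $(\pi,X_{n,1}-1)$, because the $\bar t_i$ are $p$-independent. In this algebra $1+\pi$ is congruent modulo $p^2$ to a power of $X_{n,1}$, so $\pi\in(X_{n,1}-1)$. Hence $\cA_n/\fa$ is the ring of integers of a finite extension $L_n/K$. Embed $L=\bigcup L_n$ in $\kbar$. The module $\Omega_{L_n}$ is free of rank $r$ over $\OO_{L_n}/\rho_n$, so $r(L)=r$.

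Let $\nabla_i$ be the extension of $T_i\partial/\partial T_i$ to $\cA_n[1/p]$. The $\rho_n\nabla_i$ form a basis of the continuous $\OO_K$-derivations of $\cA_n$. For $k\ge1$, let $\cR_k$ be the $p$-adic completion of $\bigcup_n\cA_n/\fa^{k+1}$, and put $\xi_i=\log(T_i/s_i)\in\cA_0[1/p]/\fa^{k+1}$.

\begin{lemma}\label{model}
There is an isomorphism of Banach algebras $\iota:\cR_k[1/p]\to B_k^{G_L}$ with $\iota(\cR_k)\subset A_k$. Under it, the class $\bar f\in L_n$ of $f\in\cA_n[1/p]$ corresponds to
\begin{equation}\label{taylor}
\sum_{|\beta|\le k}\nabla^\beta(f)\,(-\xi)^\beta/\beta!.
\end{equation}
\end{lemma}
\begin{proof}
The map $\cA_n\to\OO_{\cp}$ lifts to $A_k$, and any two lifts agree modulo $\mathfrak n=(p,I_+)$. By \eqref{step}, if two lifts on $\cA_{n+1}$ agree modulo $\mathfrak n^j$, their restrictions to $\cA_n$ agree modulo $\mathfrak n^{j+1}$. So there is a unique compatible system of lifts. It defines $\iota$, whose image is $G_L$-invariant by uniqueness.

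Let $x_j\in L_n$ be the class of $X_{n,j}$. In $J_1$, the vector $(\iota\xi_i/\rho_n)_i$ is obtained from $(\log(\iota X_{n,j}/x_j))_j$ by a matrix in $\mathrm{GL}_r(\OO_{L_n})$. The latter vector represents the basis $(-\dlog x_j)_j$ of $\Omega_{L_n}$. By (F1) the $\iota\xi_i$ are therefore independent. By Theorem \ref{str}, $\iota$ is bijective on graded pieces, so it is a topological isomorphism.

Formula \eqref{taylor} defines a $K$-algebra homomorphism sending $T_i$ to $s_i$. It thus induces a $K$-algebra lift of $L_n\subset\cp$ to $B_k$, and such a lift is unique.
\end{proof}

\subsection{Two tests for density}
Choose $c_k\ge0$ with $p^{c_k}\xi^\beta/\beta!\in\cA_0/\fa^{k+1}$ for $|\beta|\le k$. Call the variable $X_{n,i}$ \emph{$k$-good} if $h_{n,i}\in p^n\cA_{n+1}$ and $p^{n+c_k}\rho_{n+1}^k$ divides $q_{n,i}$.

\begin{lemma}\label{dense}
Suppose that, for all large $n$, each $X_{n,i}$ is a power of a $k$-good variable $X_{n',i}$ with $n'\ge n$. Then $\ell(L)\ge k$.
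\end{lemma}
\begin{proof}
Let $X_{n,i}$ be $k$-good, and put $f=X_{n+1,i}^{\pm q_{n,i}}$. Then $f\equiv X_{n,i}^{\pm1}\bmod p^n$, and $\nabla^\beta f\in q_{n,i}\rho_{n+1}^{-|\beta|}\cA_{n+1}$ for $\beta\ne0$. By \eqref{taylor}, $\iota(X_{n,i}^{\pm1})$ lies in the closed $\OO_K$-subalgebra $(L\cap A_k)+p^nA_k$. By hypothesis, this subalgebra therefore contains $\iota(\cA_n)$ for all large $n$. Letting $n$ grow gives $\iota(\cR_k)\subset\Lh_k$.
\end{proof}

To detect failure of density we use a larger space of series. Let $\cM_n$ be the Banach space of all formal sums $\sum_{\nu\in\mathbb{Z}^r}a_\nu X_n^\nu$ with bounded coefficients $a_\nu\in K$, normed by $\sup|a_\nu|$. It is an $\cA_n[1/p]$-module on which the continuous $K$-derivations of $\cA_n[1/p]$ act. Put $D_i=X_{n,i}\partial/\partial X_{n,i}$, and let $\sigma:\cM_n\to\cM_{n+1}$ be the substitution $X_{n,i}\mapsto X_{n+1,i}^{q_{n,i}}$. We embed $\cM_n$ isometrically in $\cM_{n+1}$ by
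\begin{equation}\label{embed}
f\longmapsto\sum_\beta\frac{h_n^\beta}{\beta!}\,\sigma(D^\beta f).
\end{equation}
On Laurent polynomials this is \eqref{step}. All the operators involved are continuous for coefficientwise convergence on bounded sets. So the embedding is $\cA_n$-linear and commutes with the $\nabla_i$. We also define $P:\cM_{n+1}\to\cM_n$, of norm $1$, by discarding the monomials outside the image of $\sigma$ and then applying $\sigma^{-1}$.

Let $\delta=\sum_{\nu\in\mathbb{Z}^r}s^{-\nu}T^\nu\in\cM_0$. Put $S_\beta=\delta/p$ for $\beta=ke_1$, and $S_\beta=0$ for the other $\beta$ with $|\beta|\le k$. Call $f\in\cM_n$ a \emph{$k$-solution} if
\[
\|\nabla^\beta f-S_\beta\|\le1\qquad\text{for all }|\beta|\le k.
\]

\begin{lemma}\label{notdense}
There is no $k$-solution in $\cM_0$. If $\ell(L)\ge k$, there is a $k$-solution in some $\cM_n$.
\end{lemma}
\begin{proof}
In $\cM_0$ the constant term of $\nabla_1^kf$ is $0$, and that of $\delta/p$ is $1/p$. This proves the first assertion.

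We have $\nabla^\beta\delta=\sum\nu^\beta s^{-\nu}T^\nu$, and multiplication by $1-T_i/s_i$ acts on the function $\nu^\beta$ as a difference operator. So $\fa^{|\beta|+1}$ kills $\nabla^\beta\delta$. Moreover $z=(1-T_1/s_1)^k/(p\cdot k!)$ satisfies $z\nabla^\beta\delta=S_\beta$ for $|\beta|\le k$.

Suppose $\ell(L)\ge k$. By Lemma \ref{model}, some element $y$ of some $L_n$ lies in $z+\cR_k$. The transition maps are faithfully flat, so $y-z\in\cA_n/\fa^{k+1}$. Thus $y$ lifts to some $x\in z+\cA_n$. Since $y$ is algebraic over $K$, we have $\nabla^\gamma x\in\fa^{k+1-|\gamma|}\cA_n[1/p]$ for $0<|\gamma|\le k$. The Leibniz rule gives $\nabla^\beta(x\delta)=x\nabla^\beta\delta$ for $|\beta|\le k$. Hence $\nabla^\beta(x\delta)-S_\beta=(x-z)\nabla^\beta\delta$, which has norm at most $1$.
\end{proof}

\subsection{The construction}
Let $r\ge2$ and $k\ge2$, and suppose $\cA_0,\dots,\cA_n$ have been constructed. Put $\rho=\rho_n$. Write the variables of $\cA_n$, in any order, as $U_1,\dots,U_r$, and the corresponding variables of $\cA_{n+1}$ as $X_1,\dots,X_r$. Fix a power $m>k$ of $p$. Let $a$ be a power of $p$, let $b$ be an even power of $p$ divisible by $a^{2k}$, and put
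\[
q=b^{k-1/2},\qquad Z=X_1^{b/a},\qquad W=X_r.
\]
Define the next step by
\begin{equation}\label{key}
U_i=X_i^b\quad(i<r),\qquad U_r=W^q\exp\Bigl(a\sum_{j=1}^{k-1}\frac{Z^{m^j}}{m^j}+bW\Bigr).
\end{equation}
The exponent $q$ is chosen so that $W^q$ is nearly algebraic to order $k-1$, but not to order $k$. By Theorem \ref{rankone}, such a choice cannot produce a finite positive level in one variable. The sum in $Z$ is what preserves the obstruction at order $k$.

With $D_i=U_i\partial/\partial U_i$ and $\vartheta_i=X_i\partial/\partial X_i$, the chain rule reads
\begin{equation}\label{rule}
\vartheta_1=b\Bigl(D_1+\sum_jZ^{m^j}D_r\Bigr),\qquad\vartheta_i=bD_i\quad(1<i<r),\qquad\vartheta_r=(q+bW)D_r .
\end{equation}
Since $q/b+W$ is a unit, \eqref{key} is a step of a tower, with $b_n=b$, as soon as $|a|$ is small.

\begin{proposition}\label{descent}
If $|a|$ is small enough, then for every $b$ as above, $P$ sends $k$-solutions in $\cM_{n+1}$ to $k$-solutions in $\cM_n$.
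\end{proposition}
\begin{proof}
Let $f\in\cM_{n+1}$ be a $k$-solution. \emph{All implied constants are independent of $a$, $b$ and $f$.} We take $|a|$ so small that the finitely many terms $O(a)$ below have norm at most $|\rho|^k$. Put $P_c(g)=P(Z^{-c}g)$, where $c$ ranges over a finite set of integers depending only on $k$ and $m$.

On both $\cM_n$ and $\cM_{n+1}$ there are identities
\begin{equation}\label{change}
D^\beta=\sum_{|\gamma|=k}u_{\beta\gamma}\nabla^\gamma+\sum_{|\gamma|<k}u_{\beta\gamma}D^\gamma\quad(|\beta|=k),\qquad
\nabla^\beta=\sum_{|\gamma|\le|\beta|}v_{\beta\gamma}D^\gamma\quad(|\beta|\le k),
\end{equation}
with fixed coefficients in $\cA_n[1/p]$. For $|\gamma|=k$ we have $u_{\beta\gamma}\in\rho^k\cA_n$ and $v_{\beta\gamma}\in\rho^{-k}\cA_n$. This is because $(D_i)$ and $(\rho\nabla_i)$ are both bases of the derivations of $\cA_n$. For the same reason, $D^\beta f=O(1)$ for $|\beta|\le k$. By \eqref{embed}, for any of these coefficients $u$ and any $g=O(1)$,
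\begin{equation}\label{lin}
P_c(ug)=uP_c(g)+O(a),\qquad PS_\beta=S_\beta+O(a),\qquad P_cS_\beta=O(a)\quad(c\ne0).
\end{equation}
We have $P\vartheta_i=bD_iP$ for $i<r$, and $P\vartheta_r=qD_rP$. So \eqref{rule} gives $D_iP=PD_i$ for $1<i<r$, and
\begin{align}
(D_1+c/a)P_c(g)&=P_c(D_1g)+\sum_{j=1}^{k-1}P_{c-m^j}(D_rg),\label{Z}\\
(qD_r-j)P_c(W^jg)&=P_c\bigl(W^j(q+bW)D_rg\bigr).\label{W}
\end{align}
On $\cM_n$ the $D_i$ have norm at most $1$. Hence, for $c\ne0$, the operator $D_1+c/a$ has inverse $(a/c)(1+O(a))$.

\smallskip\noindent\emph{Step 1. For $c\neq0$,}
\begin{equation}\label{high}
P_cD^\beta f=O(a)\quad(|\beta|<k),\qquad\|P_cD^\beta f\|\le|\rho|^k\quad(|\beta|=k).
\end{equation}
The first estimate follows from \eqref{Z}. For the second, $\|P_c\nabla^\gamma f\|\le1$ by \eqref{lin}, since $f$ is a $k$-solution. Now apply $P_c$ to the first identity in \eqref{change}, and use \eqref{lin} and the first estimate.

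\smallskip\noindent\emph{Step 2. The commutator with $D_r$.} For $|\beta|<k$ put
\[
E_c(\beta)=D_rP_cD^\beta f-P_cD^{\beta+e_r}f .
\]
All of these are $O(1)$. For $c\ne0$, Step 1 gives
\begin{equation}\label{E}
E_c(\beta)=O(a)\quad(|\beta|<k-1),\qquad\|E_c(\beta)\|\le|\rho|^k\quad(|\beta|=k-1).
\end{equation}
We claim that \eqref{E} also holds for $c=0$ and $\beta=\nu e_r$, where $0\le\nu<k$.

By \eqref{W} with $j=0$, we have $E_c(0)=(b/q)P_c(WD_rf)$ for every $c$. For $1\le j<k$, \eqref{W} gives
\[
\|P_c(W^jg)\|\le|b/j|\max\bigl(\|P_c(W^jD_rg)\|,\ \|P_c(W^{j+1}D_rg)\|\bigr).
\]
Applying this $k-1$ times yields $P_c(WD_rf)=O(b^{k-1})$. Therefore
\begin{equation}\label{small}
E_c(0)=O(b^k/q)=O(a^k).
\end{equation}
This proves the claim for $\nu=0$.

Let $1\le\nu<k$. By \eqref{Z}, for $|\beta|<k-1$ we have
\begin{equation}\label{rec}
(D_1+c/a)E_c(\beta)=E_c(\beta+e_1)+\sum_{j=1}^{k-1}E_{c-m^j}(\beta+e_r).
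\end{equation}
We shall apply this $\nu$ times, starting from $\beta=0$ and $c_0=m+m^2+\dots+m^\nu$. The resulting terms are indexed by paths $c_0,c_1,\dots,c_\nu$, in which each step subtracts $0$ or some $m^j$.

Write $c_l=\sum\epsilon_jm^j$, where $\epsilon_j$ is the initial coefficient ($0$ or $1$) minus the number of times $m^j$ has been subtracted. Then $-m<\epsilon_j<m$, so $m$ divides no nonzero $\epsilon_j$. For $l<\nu$, the least $j$ with $\epsilon_j\ne0$ is at most $l+1$. If it is at most $l$, then $|c_l|>|m^{l+1}|$. If it equals $l+1$, then the $l$ steps subtracted exactly $m,\dots,m^l$, and $|c_l|=|m^{l+1}|$. Consequently
\[
|c_0c_1\cdots c_{\nu-1}|\ge|m^{1+2+\dots+\nu}|,
\]
with equality exactly when the first $\nu-1$ steps subtract $m,m^2,\dots,m^{\nu-1}$ in that order. In particular $c_l\ne0$ for $l<\nu$, so we can invert the operators in \eqref{rec}. Dividing by $a^\nu$ and using \eqref{small}, we obtain
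\[
\sum_{\text{paths}}\frac{E_{c_\nu}(\beta)}{c_0c_1\cdots c_{\nu-1}}=O(a),
\]
where $\beta$ depends on the path and $|\beta|=\nu$.

A path ends at $c_\nu=0$ if and only if it subtracts $m,\dots,m^\nu$ in some order, and then $\beta=\nu e_r$. Exactly one such path attains the equality above. So the total coefficient of $E_0(\nu e_r)$ has absolute value $|m^{1+\dots+\nu}|^{-1}$, and no other coefficient is larger. It follows that $\|E_0(\nu e_r)\|$ is at most the maximum of a term $O(a)$ and of the $\|E_c(\beta)\|$ with $c\ne0$ and $|\beta|=\nu$. The claim follows from \eqref{E}.

\smallskip\noindent\emph{Step 3. Conclusion.} Put $\Delta_\beta=D^\beta Pf-PD^\beta f$. Then $\Delta_0=0$, and
\[
\Delta_{(\nu+1)e_r}=D_r\Delta_{\nu e_r}+E_0(\nu e_r),\qquad
\Delta_{\beta+e_1}=D_1\Delta_\beta+\sum_jP_{-m^j}D^{\beta+e_r}f,
\]
while $\Delta_{\beta+e_i}=D_i\Delta_\beta$ for $1<i<r$. By Steps 1 and 2, $\Delta_\beta=O(a)$ for $|\beta|<k$, and $\|\Delta_\beta\|\le|\rho|^k$ for $|\beta|=k$. The second identity in \eqref{change} and \eqref{lin} give
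\[
\nabla^\beta Pf-S_\beta=P(\nabla^\beta f-S_\beta)+\sum_\gamma v_{\beta\gamma}\Delta_\gamma+O(a).
\]
Each term on the right has norm at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
\emph{Level $0$.} Take $q_{n,i}=p^2$ and $h_{n,i}=0$. Then $P$ commutes with the $\nabla_i$ and is the identity on $\cM_n$, so it preserves $1$-solutions. Lemma \ref{notdense} gives $\ell(L)=0$.

\emph{Level $\infty$.} Take $h_{n,i}=p^{n+2}X_{n+1,i}$ and $q_{n,i}$ divisible by $p^{n+3}$, so that $b_n=p^{n+2}$. Choose $q_{n,i}$ so divisible that $X_{n,i}$ is $k$-good for all $k\le n$. Lemma \ref{dense} gives $\ell(L)=\infty$.

\emph{Level $k-1$, for $k\ge2$ and $r\ge2$.} Use the steps \eqref{key}, letting the role of $U_r$ run cyclically through the $r$ indices. At stage $n$, first choose $a$ as in Proposition \ref{descent} and divisible by $p^{n+2}m^{k-1}$. Then choose $b$ so divisible that $p^{n+c_{k-1}}$ divides
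\[
q/\rho_{n+1}^{k-1}=b^{1/2}/\rho_n^{k-1}.
\]
This makes $U_r$ a $(k-1)$-good variable. Each of the other variables is a power of its successor, so Lemma \ref{dense} gives $\ell(L)\ge k-1$. By Proposition \ref{descent}, a $k$-solution in any $\cM_n$ would give one in $\cM_0$. So Lemma \ref{notdense} gives $\ell(L)<k$.
\end{proof}

Taking $r=d+1$ and using Theorem \ref{thm:main}, we obtain:

\begin{corollary}
If $k_K$ is imperfect, then for every $k\ge1$ there is a deeply ramified extension $L/K$ which is de Rham at levels $1,\dots,k$ and not at level $k+1$. It is dense in $B_k^{G_L}$ but not in $B_{k+1}^{G_L}$.
\end{corollary}

\begin{remark}
We do not claim that these examples are Galois, and we do not know whether a Galois extension can have finite positive level. We also do not know whether being de Rham at the single level $k$, without the condition on the Tate module in Theorem \ref{thm:main}(iii), implies density at level $k$.
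\end{remark}

\begin{thebibliography}{Tate}
\bibitem[Bei]{Bei} A. Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. \textbf{25} (2012), 715--738.
\bibitem[Ber]{Ber} L. Berger, \emph{K\"ahler differentials and $\mathbf{Z}_p$-extensions}, arXiv:2304.09739.
\bibitem[Bri]{Bri} O. Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier \textbf{56} (2006), 919--999.
\bibitem[Col]{Col} P. Colmez, \emph{Une construction de $\mathbf{B}_{\mathrm{dR}}^+$}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012), 109--130.
\bibitem[Fon]{Fon} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, with an appendix by P. Colmez, Ast\'erisque \textbf{223} (1994), 59--111.
\bibitem[He]{He} T. He, \emph{The $p$-adic Galois cohomology of valuation fields}, arXiv:2502.14858.
\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I, II}, Lecture Notes in Math. 239 and 283, Springer, 1971 and 1972.
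\bibitem[IZ]{IZ} A. Iovita and A. Zaharescu, \emph{Galois theory of $B_{\mathrm{dR}}^+$}, Compositio Math. \textbf{117} (1999), 1--31.
\bibitem[Oh]{Oh} S. Ohkubo, \emph{Galois theory of $B_{\mathrm{dR}}^+$ in the imperfect residue field case}, arXiv:0905.2147.
\bibitem[Pon]{Pon} G. Ponsinet, \emph{Bloch--Kato groups over perfectoid fields and Galois theory of $p$-adic periods}, arXiv:2412.00227.
\bibitem[Tate]{Tate} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.
\end{thebibliography}

\end{document}
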